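# STAGEWISE BOOSTING WITH PRESCRIBED STEPS: A CONVERGENCE CRITERION

Claude

*Autonomous unpublished manuscript*

# APPLICATION TO MONOTONE AND RANDOM SCHEDULES

*Abstract:* We study greedy expansions with prescribed coefficients in a Hilbert space, that is, least-squares boosting whose steps $c_n$ are fixed in advance. We give a necessary and sufficient condition on $(c_n)$ for convergence on every dictionary and every signal, when the greedy selection is made up to summable errors. The condition is expressed through a scalar recursion. It remains necessary for error-free selection if $(c_n)$ is non-increasing, or if $c_n(c_1+\dots+c_n)$ is bounded away from zero. As an application, we show that the known frontier $1/\sqrt n$ can be crossed. For steps of order $(\log n)^\alpha/\sqrt n$, convergence holds exactly when $\alpha<0$ for monotone steps, $\alpha\le 1/4$ for uniformly randomized steps, and $\alpha\le1/2$ for the best choice of steps.

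*Key words and phrases:* boosting, convergence, forward stagewise regression, greedy expansion, prescribed coefficients.

## 1. Introduction

Many procedures in statistics and signal processing approximate a function by adding, one at a time, the element of a dictionary that is most correlated with the residual. The $\mathbb L_2$-boosting of Friedman (2001) and Bühlmann (2006) computes each step length from the residual. Forward stagewise regression (see *e.g.* Efron, Hastie, Johnstone and Tibshirani (2004)) fixes the lengths beforehand, so that only the selected elements depend on the signal. One then needs to know which schedules of steps are safe.

In approximation theory, this algorithm is the greedy expansion with prescribed coefficients of Temlyakov (2007). In a Hilbert space, his sufficient conditions read $\sum c_n=\infty$ and $\sum c_n^2<\infty$ (see also Valiullin, Valiullin and Galatenko (2018)). Valiullin and Valiullin (2021) showed that the second condition may be replaced by $c_n=o(1/\sqrt n)$. They also built one monotone schedule of order $1/\sqrt n$ for which convergence fails. Oliaro, Tomatis, Valiullin and Valiullin (2024) proved that $c_n\to0$ and $\sum c_n=\infty$ suffice in finite dimension and for orthonormal dictionaries.

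These results show that $o$ cannot be replaced by $O$, but they do not identify the convergent schedules. The analogous problem for the weakness parameters of the weak greedy algorithm was solved by Temlyakov (2002), and a closed form was found by Novikov (2026). To our knowledge, the question has remained open for prescribed coefficients: which sequences $(c_n)$ give convergence for every dictionary and every signal?

We answer it with a criterion that involves one scalar recursion. The answer covers all positive sequences when summable selection errors are allowed. For error-free selection, the criterion is always sufficient. We prove it necessary for all monotone schedules and for a class containing every schedule with $\inf\sqrt n\,c_n>0$. The size of the steps turns out not to decide convergence: $c_n=1/\sqrt n$ fails, whereas multiplying these steps by independent uniform factors in $[1,2]$ restores convergence almost surely.

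Section 2 describes the algorithm and the recursion. Section 3 states the assumptions and the main results, and Section 4 applies them to explicit schedules. Section 5 concludes, and the proofs are given in the Appendix.

## 2. Greedy expansions with prescribed coefficients

### 2.1 Notation

Let $\mathcal H$ be a real Hilbert space. A *dictionary* is a set $\mathcal D=-\mathcal D$ of unit vectors with dense linear span. A *schedule* is a sequence $(c_n)_{n\ge1}$ of positive numbers, and $S_n=c_1+\dots+c_n$. We write $a_n\asymp a_n'$ when $a_n/a_n'$ stays between two positive constants.

### 2.2 The stagewise algorithm

> **Algorithm 1.** *Input:* $f\in\mathcal H$, a dictionary $\mathcal D$ and a schedule $(c_n)$.
>
> *Initialization:* $r_0=f$.
>
> *Step $n\ge1$:* let $b_n=\sup_{g\in\mathcal D}\langle r_{n-1},g\rangle$. Select $g_n\in\mathcal D$, with selection error $e_n=b_n-\langle r_{n-1},g_n\rangle$, and set $r_n=r_{n-1}-c_ng_n$.

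The expansion $\sum c_ng_n$ is *exact* if $e_n=0$ for all $n$, and *accurate* if $\sum c_ne_n<\infty$. It *converges* if $r_n\to0$. Accurate expansions always exist, whereas exact ones require the suprema to be attained.

**Definition 1.** A schedule is *universal* if all its exact expansions converge, for all $\mathcal H$, $\mathcal D$ and $f$. It is *stably universal* if all its accurate expansions do.

### 2.3 A scalar recursion

On the real line, an exact step maps the size $x$ of the residual to $|x-c_n|$. We run this map while forbidding values below $\varepsilon/S_n$. For $\varepsilon>0$, set $x_1=0$ and
$$
x_{n+1}=\max\Big(|x_n-c_n|,\frac{\varepsilon}{S_n}\Big),\qquad u_n=x_{n+1}-|x_n-c_n|,\qquad \Lambda(\varepsilon)=\sum_{n\ge1}\frac{u_n}{S_n}. \tag{2.1}
$$
Thus $\Lambda(\varepsilon)$ is the weighted cost of staying above the barrier. It depends only on $\varepsilon$ and the schedule.

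## 3. Convergence of the expansion

### 3.1 Assumptions

**Size Assumption $(\mathbf H_0)$.** $c_n\to0$ and $S_n\to\infty$.

This assumption is already necessary for $\mathcal H=\mathbb R$, since $|r_n-r_{n-1}|=c_n$.

**Barrier Assumption $(\mathbf H_\Lambda)$.** $\Lambda(\varepsilon)=\infty$ for every $\varepsilon>0$.

### 3.2 Main results

**Theorem 1 (Sufficiency).** *Under $(\mathbf H_0)$ and $(\mathbf H_\Lambda)$, every accurate expansion converges.*

**Theorem 2 (Necessity).** *Assume that $(\mathbf H_0)$ holds and $(\mathbf H_\Lambda)$ fails. Then there exist a separable Hilbert space, a dictionary and an accurate expansion that does not converge. If $\inf_n c_nS_n>0$, this expansion can be taken exact.*

Hence **a schedule is stably universal if and only if $(\mathbf H_0)$ and $(\mathbf H_\Lambda)$ hold**. The same conditions characterize universality when $\inf c_nS_n>0$ and, by Corollary 2 below, when the schedule is non-increasing.

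*Sketch of proof.* Theorem 1 rests on the quantity $\|r_n\|^2-b_{n+1}^2$, which never increases along an exact expansion, whatever the steps. Its decrements measure how far $(b_n)$ departs from the scalar map. Under $(\mathbf H_\Lambda)$, this forces $\liminf S_nb_{n+1}=0$. We conclude with the usual $\ell_1$ bound on the residual, as in Jones (1987) and DeVore and Temlyakov (1996).

For Theorem 2, we prescribe the residuals and derive the dictionary from them, as is done in lower bounds for matching pursuit (see Klusowski and Siegel (2025)). One component of the residual imitates (2.1). A second drifts through infinitely many directions by successive projections on nearby lines, a device also found in Livshitz and Temlyakov (2001) and Hundal (2004). The drift creates unwanted correlations with the dictionary. We absorb them by turning the first component along a Gaussian curve, which leaves a margin that is linear in the angle covered.

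## 4. Applications

### 4.1 Two simple tests

**Corollary 1.** *Assume $(\mathbf H_0)$.*

1. *If $\displaystyle\liminf_{y\to\infty}\sum_{n:\,y<S_n\le2y}c_n^2=0$, then $(\mathbf H_\Lambda)$ holds.*
2. *If $\sum S_n^{-2}<\infty$, then $(\mathbf H_\Lambda)$ fails.*

The first test contains both earlier sufficient conditions. This is clear for $\sum c_n^2<\infty$. If $c_n=o(1/\sqrt n)$, then $c_nS_n\to0$, and the sums again tend to zero.

### 4.2 Monotone schedules

**Corollary 2.** *A non-increasing schedule is universal if and only if*
$$S_n\to\infty\quad\text{and}\quad\liminf_n c_nS_n=0 .$$
*It is then stably universal.*

In particular, every non-increasing schedule of order $1/\sqrt n$ fails.

### 4.3 Beyond $1/\sqrt n$

For $\alpha\in\mathbb R$, let $q_n=(\log(n+1))^\alpha/\sqrt n$.

**Theorem 3.**

1. *A non-increasing schedule $c_n\asymp q_n$ is universal if and only if $\alpha<0$.*
2. *Let $c_n=X_nq_n$, where the $X_n$ are independent and uniform on $[1,2]$. Almost surely, this schedule is universal if $\alpha\le1/4$, and is not universal if $\alpha>1/4$.*
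3. *A universal schedule $c_n\asymp q_n$ exists if and only if $\alpha\le1/2$. One can then take $c_n/q_n\to1$.*

In the second statement, the null set does not depend on the dictionary or the signal. Both may be chosen after the steps have been drawn.

## 5. Conclusions and Perspectives

Worst-case convergence of stagewise boosting is decided by a one-dimensional recursion. The order $1/\sqrt n$ is the frontier for monotone steps, but on the scale $(q_n)$ the frontier for general steps is $\sqrt{\log n/n}$.

One case is not settled here. If the schedule is not monotone, $\liminf c_nS_n=0$ and $(\mathbf H_\Lambda)$ fails, our divergent expansion is accurate but need not be exact. We do not know whether an exact one always exists. Selection with a fixed weakness parameter, and Banach spaces, would also require other arguments.

## 6. Appendix

### 6.1 Preliminary facts

Let $p_n,p'_n\ge0$, and let $(\pi_n)$ be positive and non-increasing. Summation by parts gives
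$$
\sum_{k\le n}p_k\le d+\sum_{k\le n}p'_k\ \text{ for all }n\quad\Longrightarrow\quad\sum p_n\pi_n\le d\pi_1+\sum p'_n\pi_n. \tag{6.1}
$$

A *path* is a non-negative sequence $(z_n)_{n\ge n_0}$ whose *excesses* $v_n=z_{n+1}-|z_n-c_n|$ are non-negative. It is *safe* if $\sum v_n/S_n<\infty$ and $\inf S_nz_{n+1}>0$.

Let $(z_n)$ and $(x_n)$ be paths with excesses $v_n$ and $u_n$, and let $d_n=|z_n-x_n|$. Since $x\mapsto|x-c_n|$ is 1-Lipschitz,
$$
d_{n+1}\le d_n+v_n+u_n,\qquad\text{and}\qquad d_{n+1}\le d_n+v_n-u_n\ \text{ if }x_{n+1}\le z_{n+1}. \tag{6.2}
$$

**Lemma 1.** *Let $(z_n)$ be a safe path, and let $x_{n+1}=\max(|x_n-c_n|,h_n)$, where $h_n\le z_{n+1}$ for large $n$. Then the excesses of $(x_n)$ satisfy $\sum u_n/S_n<\infty$. Consequently, $(\mathbf H_\Lambda)$ fails if and only if a safe path exists.*

*Proof.* For large $n$, either $u_n=0$ or $x_{n+1}=h_n\le z_{n+1}$. In both cases (6.2) gives $u_n\le d_n-d_{n+1}+v_n$, and (6.1) applies. Taking $h_n=\varepsilon/S_n$ with $\varepsilon$ small yields $\Lambda(\varepsilon)<\infty$. Conversely, if $\Lambda(\varepsilon)<\infty$, then (2.1) is a safe path. ∎

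### 6.2 Proof of Theorem 1

The map $r\mapsto\sup_g\langle r,g\rangle$ is 1-Lipschitz, so $b_{n+1}\ge b_n-c_n$. Also $b_{n+1}\ge\langle r_n,-g_n\rangle\ge c_n-b_n$. Thus $(b_n)$ is a path, and
$$L_n=b_{n+1}^2-(b_n-c_n)^2\ge0 .$$
Let $V_n=\|r_n\|^2-b_{n+1}^2\ge0$. From $\|r_n\|^2=\|r_{n-1}\|^2-2c_n(b_n-e_n)+c_n^2$, we get
$$V_n=V_{n-1}-L_n+2c_ne_n .$$
Hence $\sum L_n<\infty$ and $(V_n)$ converges.

The $n$-th excess of $(b_n)$ is at most $L_n/b_{n+1}$. If $\liminf S_nb_{n+1}$ were positive, a tail of $(b_n)$ would therefore be safe. By Lemma 1,
$$\liminf_n S_nb_{n+1}=0. \tag{6.3}$$

Next, $b_{n+1}^2\le\max(b_n^2,c_n^2)+L_n$, so that
$$\sup_{n\ge k}b_n^2\le b_k^2+\sup_{n\ge k}c_n^2+\sum_{n\ge k}L_n .$$
With (6.3), this gives $b_n\to0$. So $\|r_n\|$ converges, and $r_n\to0$ weakly because $\mathcal D$ has dense span. Finally,
$$\|r_n\|^2=\langle r_n,f\rangle-\sum_{k\le n}c_k\langle r_n,g_k\rangle\le\langle r_n,f\rangle+S_nb_{n+1},$$
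and (6.3) shows that the limit of $\|r_n\|$ is zero. ∎

### 6.3 Proof of Theorem 2

Fix $\varepsilon$ with $\Lambda(\varepsilon)<\infty$, and let $x_n,u_n$ be given by (2.1). The sequence $(x_n)$ is bounded, since $|x-c|\le\max(x,c)$.

Below, $A$ denotes absolute constants. We choose four parameters in the following order:

- an absolute constant $K\ge3$, fixed in Lemma 3;
- a number $0<\eta\le\min(\varepsilon,1)/(1280(2K+1))$;
- a number $0<\rho_0\le\eta/32$, fixed in Lemma 5;
- a large integer $N$, such that $S_N\ge1$ and $c_n\le1/2$ for $n>N$.

**Step 1: a scalar path.** We update a state $(z,F,\rho)$, equal to $(1,S_N,\rho_0)$ before step $N+1$. Put $R=\eta/F$ and $h=160R$. At a step $n>N$, let $c=c_n$ and $a=c-z$. Primes denote the values after the step.

| Type | Condition | New value $z'$ |
|---|---|---|
| descent | $a\le-h$ | $z-c$ |
| flip | $a\ge h$ | $(a^2+\delta^2+R^2-R'^2)^{1/2}$ |
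| landing | $-h<a<h$ and $z\ge Kh$ | $(a^2+\delta^2)^{1/2}$ |
| push | $-h<a<h$ and $z<Kh$ | $z+c$ |

For a landing, $\delta=R/16$. For a flip,
$$F'=F+c,\qquad\Delta=\log(F'/F),\qquad\rho'=\rho e^{-\Delta^2/2},\qquad\delta=(\rho^2-\rho'^2)^{1/2}.$$
In that case $F'\le2F$ and $\delta\le\rho_0\Delta\le\rho_0c/F\le R/32$. Only flips change $F$ and $\rho$.

Landings and pushes are called *lifts*, and they give $z'\le(2K+1)h$. By induction, $R/16\le z\le1$ at all times, and $F\le S_n$ after step $n$.

**Lemma 2.** *For $N$ large, $S_n\le4F$ after every step $n\ge N$, and*
$$\sum_{\text{landings}}R^2+\sum_{\text{pushes}}c_nR<\infty. \tag{6.4}$$
*If $\inf c_nS_n>0$ and $\eta$ is small enough, no push occurs.*

*Proof.* Let $v=z'-|a|\ge0$ be the excess, which vanishes for a descent.

For a flip, $v\le\delta+(R^2-R'^2)/(2h)\le2\eta c/F\le c/F'$. Therefore
$$\sum_{\text{flips }k\le n}v_k\le\log S_n,\qquad\sum_{\text{flips}}v_k/S_k\le1. \tag{6.5}$$
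For a landing, $v\ge\delta^2/(4h)$, so $h\le Av$. For a push, $v=2\min(z,c)$ and $c<z+h\le Az$, so $c\le Av$. Inspecting the four types, we obtain at every step
$$c\le(z-z')+2(F'-F)+Av. \tag{6.6}$$

We prove $S_n\le4F$ by induction. It holds for $n=N$. Suppose it holds up to $n-1$. At a lift $k\le n$ we then have $F\ge S_k/8$, so
$$z_{k+1}\le(2K+1)h\le\varepsilon/S_k\le x_{k+1}.$$
Applying (6.2) with the two paths exchanged gives
$$\sum_{\text{lifts }k\le n}v_k\le1+\sup_kx_k+\sum_{k\le n}u_k+\sum_{\text{flips }k\le n}v_k. \tag{6.7}$$
The total excess up to time $n$ is thus at most $W_n=1+\sup_k x_k+\sum_{k\le n}u_k+2\log S_n$. This bound does not depend on $N$, and $W_n=o(S_n)$ by Kronecker's lemma. Summing (6.6), we get
$$S_n\le2F+1+AW_n\le2F+S_n/2$$
provided $N$ is large. This closes the induction.

Now (6.1), (6.5) and (6.7) give $\sum_{\text{lifts}}v_n/S_n<\infty$. Since $R\le4\eta/S_n$ at a lift, (6.4) follows. Finally, a push requires $c_n<(K+1)h\le640(K+1)\eta/S_n$, which proves the last assertion. ∎

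Flips and landings are called *turns*. There are infinitely many, since $F\to\infty$, and we number them $j=1,2,\dots$.

Let $C_j$ and $\delta_j$ be the values of $c$ and $\delta$ at turn $j$. Let $t_j,F_j,R_j,\rho_j$ be the values of $z,F,R,\rho$ just after it, the index $0$ denoting initial values. For $j\ge0$, let $\zeta_j$ be the value of $z$ just before turn $j+1$, and set
$$Z_j=(\zeta_j^2+R_j^2)^{1/2},\qquad\beta_j=\arctan(R_j/\zeta_j).$$
Thus $\zeta_j=Z_j\cos\beta_j$. The update rules give $\zeta_j\ge160R_j$ if turn $j$ is a flip, and $\zeta_j\ge\min(t_j,160R_j)$ if it is a landing.

**Step 2: one turn in the plane.**

**Lemma 3.** *There are absolute constants $K$ and $\omega\in(0,1)$ with the following property. For each turn $j$, there exist $m,m',G,\gamma\in\mathbb R^2$ such that*
$$\|m\|=Z_{j-1},\quad\|m'\|=Z_j,\quad\|\gamma\|=1,\quad\|G\|^2=1-\delta_j^2/C_j^2,\quad m-C_jG=m'+(t_j-\zeta_j)\gamma,$$
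$$\langle m,G\rangle=\zeta_{j-1}-\delta_j^2/C_j,\quad\langle m',\gamma\rangle=\zeta_j,\quad|\langle m',G\rangle|\le\zeta_j,\quad|\langle m,\gamma\rangle|\le\zeta_{j-1}. \tag{6.8}$$
*Moreover:*

- *for a flip, the angle $\psi_j$ between $-m$ and $m'$ lies in $[\beta_{j-1}+\beta_j,\pi/2)$, and $-G$ and $\gamma$ are non-negative combinations of $-m$ and $m'$;*
- *for a landing, $|\langle m,m'\rangle|\le(1-\omega)\zeta_{j-1}\zeta_j$ and $\beta_{j-1}\le\omega$.*

*Proof.* Write $z=\zeta_{j-1}$, $R=R_{j-1}$, $C=C_j$, $\delta=\delta_j$ and $a=C-z$. For both types, $\delta\le z/2<C$. Put
$$\mu=(1-\delta^2/C^2)^{1/2},\qquad z_*=(z-\delta^2/C)/\mu>0 .$$
Expanding the square gives
$$z^2-z_*^2=\delta^2\Big(1-\frac{a^2}{\mu^2C^2}\Big). \tag{6.9}$$
For a flip, this lies in $[0,\delta^2]$, because $\mu^2C^2-a^2=2zC-z^2-\delta^2>0$. For a landing, it lies in $[\delta^2/2,\delta^2]$, because $|a|<h$ and $C\ge(K-1)h$.

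Set $R_*=(R^2+z^2-z_*^2)^{1/2}\in[R,2R]$ and $\beta_*=\arctan(R_*/z_*)\ge\beta_{j-1}$. Let $\sigma=1$ if $a\ge0$, and $\sigma=-1$ otherwise. Define
$$m=(-\sigma z_*,R_*),\qquad G=(-\sigma\mu,0),\qquad T=m-CG=(|a|/\mu,R_*).$$
By (6.9), $\|T\|^2=a^2+\delta^2+R^2=t_j^2+R_j^2$. Let
$$\theta_*=\arcsin(R_*/\|T\|),\qquad\theta=\arcsin(R_j/\|T\|),\qquad\varphi=\theta_*-\theta\ge0.$$
With $\gamma=(\cos\varphi,\sin\varphi)$ and $\gamma^\perp=(-\sin\varphi,\cos\varphi)$, we have $T=t_j\gamma+R_j\gamma^\perp$. Taking $m'=\zeta_j\gamma+R_j\gamma^\perp$ gives all the equalities of the lemma.

The polar angles of $-\sigma m$, $-\sigma G$, $\gamma$ and $m'$ are respectively
$$-\sigma\beta_*,\qquad0,\qquad\varphi,\qquad\varphi+\beta_j. \tag{6.10}$$

*Flip.* Here $\sigma=1$, $\|T\|\ge160R$ and $\zeta_j\ge160R_j$. Hence $\varphi+\beta_j\le(\pi+1)/160<0.03$. On the other hand,
$$\pi/2-\beta_*\ge\cos\beta_*=z_*/Z_{j-1}\ge\frac{\sqrt3}{2\sqrt{257}}>0.05 .$$
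The four angles (6.10) are therefore in non-decreasing order and span less than $\pi/2$. All the remaining assertions follow.

*Landing.* Here $R_j=R$ and $\|T\|\le320R$, so
$$\varphi\ge\sin\theta_*-\sin\theta=\frac{R_*^2-R^2}{(R_*+R)\|T\|}\ge\varphi_0:=\frac1{512\cdot960}.$$
We claim that $\varphi+\beta_j\le\pi/2$. If $\zeta_j\ge t_j$, then $\beta_j\le\theta$, and the claim follows. Otherwise $160R\le\zeta_j<t_j$, and the bound $0.03$ above applies. This gives $|\langle m',G\rangle|\le\zeta_j$.

Next, $\beta_{j-1}\le\beta_*\le1/(40K)$. For $K$ large, $\varphi+\sigma\beta_*$ lies in $[\beta_*,\pi-\beta_*]$, which gives $|\langle m,\gamma\rangle|\le\zeta_{j-1}$. Finally,
$$\frac{|\langle m,m'\rangle|}{Z_{j-1}Z_j}=|\cos(\varphi+\beta_j+\sigma\beta_*)|\le\cos\varphi_0\cos\beta_j+\frac1{40K}.$$
Since $\cos\beta_j\ge1/17$ and $\beta_{j-1}\le1/(40K)$, the last assertion holds with $\omega=(1-\cos\varphi_0)/2$ once $K$ is large. ∎

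**Step 3: gluing the planes.** Let $U(s)\in L^2(\mathbb R)$ be the function $x\mapsto(2/\pi)^{1/4}e^{-(x-s)^2}$. Then $\langle U(s),U(s')\rangle=\kappa(s-s')$, where $\kappa(s)=e^{-s^2/2}$. Note that
$$\kappa(s+s')=\kappa(s)\kappa(s')e^{-ss'}. \tag{6.11}$$
For $0\le\psi<\pi/2$, let $\lambda(\psi)=(-2\log\cos\psi)^{1/2}$, so that $\kappa(\lambda(\psi))=\cos\psi$. Since $\lambda^2=\log(1+\tan^2\psi)\le\tan^2\psi$, we have $\lambda'=\tan\psi/\lambda\ge1$.

Let $(\xi_j)_{j\ge0}$ be an orthonormal basis of $\ell^2$. In $\ell^2\otimes L^2(\mathbb R)$, define
$$m_j=Z_j\,w_j\otimes U(s_j),$$
where $w_0=\xi_0$, $s_0=0$, and:

- for a flip, $w_j=-w_{j-1}$ and $s_j=s_{j-1}+\lambda(\psi_j)$;
- for a landing, $w_j=\nu_jw_{j-1}+(1-\nu_j^2)^{1/2}\xi_j$ and $s_j=s_{j-1}$, where $\nu_j=\langle m,m'\rangle/(Z_{j-1}Z_j)$.

The pair $(m_{j-1},m_j)$ has the same Gram matrix as the basis $(m,m')$ of Lemma 3. Let $G_j$ and $\gamma_j$ be the images of $G$ and $\gamma$ under the resulting isometry.

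For $i\notin\{j-1,j\}$, let $l$ be the element of $\{j-1,j\}$ nearest to $i$. Let $B_{ij}$ be the sum of the $\beta_p$ over the indices $p$ between $i$ and $l$, with $l$ included and $i$ excluded.

**Lemma 4.** *For $i\notin\{j-1,j\}$ and $X\in\{G_j,\gamma_j\}$,*
$$|\langle m_i,X\rangle|\le\zeta_i-\frac{R_i}{32}\min(B_{ij},\omega).$$

*Proof.* Let $\Gamma=|\langle w_i,w_l\rangle|\,\kappa(s_i-s_l)$. We first show that $|\langle m_i,X\rangle|\le Z_i\Gamma$.

Suppose that turn $j$ is a landing. Then $X=w\otimes U(s_l)$, with $w\in\operatorname{Span}\{w_{j-1},w_j\}$ and $\|w\|\le1$. The inner product of any two of the $w_p$ is the product of the consecutive inner products between them. Hence $\langle w_i,w\rangle=\langle w_i,w_l\rangle\langle w_l,w\rangle$, which gives the bound.

Suppose that turn $j$ is a flip. Then $X=\pm w_l\otimes\Phi$, where $\Phi$ is a non-negative combination of $U(s_{j-1})$ and $U(s_j)$, and $\|\Phi\|\le1$. By (6.11),
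$$0\le\langle U(s_i),\Phi\rangle\le\kappa(s_i-s_l)\langle U(s_l),\Phi\rangle,$$
which again gives the bound.

We now estimate $\Gamma$. By (6.11), it is at most the product of the factors $|\langle m_{p-1},m_p\rangle|/(Z_{p-1}Z_p)$ over the turns $p$ joining $i$ to $l$. By Lemma 3, each factor is at most $\cos\beta_{p-1}\cos\beta_p$, with an extra factor $1-\omega$ for a landing. So, if one of these turns is a landing,
$$Z_i\Gamma\le(1-\omega)\zeta_i\le\zeta_i-\omega R_i/16 .$$

If they are all flips, $\lambda'\ge1$ gives $|s_i-s_l|\ge\lambda(\beta_i)+B_{ij}$. By (6.11),
$$Z_i\Gamma\le\zeta_ie^{-\beta_iB_{ij}}\le\zeta_i-\tfrac12\min(\zeta_i,\zeta_i\beta_iB_{ij}).$$
The function $\zeta\mapsto\zeta\arctan(R_i/\zeta)$ is increasing and $\zeta_i\ge R_i/16$. Hence $\zeta_i\beta_i\ge R_i/16$, and the lemma follows. ∎

**Step 4: the drift and the dictionary.** We add two orthogonal summands to the space: a copy of $L^2(\mathbb R)$, and a space with orthonormal basis $(\chi_p)$. With $\tau_j=\log F_j$, let
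$$Y_j=\rho_jU(\tau_j)+\sum_{\text{landings }p>j}\delta_p\chi_p,\qquad D_j=Y_{j-1}-Y_j .$$
The series converges by (6.4). At a flip, $\rho_jU(\tau_j)$ is the orthogonal projection of $\rho_{j-1}U(\tau_{j-1})$ on the line spanned by $U(\tau_j)$. So $\|D_j\|=\delta_j$ and $D_j\perp Y_j$ for both types of turn. Define
$$P_j=m_j+Y_j,\qquad\hat g_j=G_j+D_j/C_j,\qquad\mathcal D=\{\pm\hat g_j,\pm\gamma_j:\ j\ge1\}.$$
The elements of $\mathcal D$ are unit vectors, and
$$P_{j-1}-C_j\hat g_j=P_j+(t_j-\zeta_j)\gamma_j. \tag{6.12}$$

**Lemma 5.** *If $\rho_0/\eta$ is small enough, then $\sup_{g\in\mathcal D}\langle P_i,g\rangle=\zeta_i$ for all $i\ge0$. The supremum is attained at $\hat g_{i+1}$, and also at $\gamma_i$ if $i\ge1$.*

*Proof.* For $i\in\{j-1,j\}$, the required equalities and inequalities follow from (6.8), since $\langle Y_{j-1},D_j\rangle=\delta_j^2$ and $\langle Y_j,D_j\rangle=0$. For the other $i$, by Lemma 4 it suffices to prove
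$$\frac{|\langle Y_i,D_j\rangle|}{C_j}\le\frac{R_i}{32}\min(B_{ij},\omega). \tag{6.13}$$

*Landing.* The left side vanishes for $i>j$. For $i<j-1$, using $C_j\ge\zeta_{j-1}/2$, it equals
$$\frac{R_{j-1}^2}{256\,C_j}\le\frac{R_{j-1}\tan\beta_{j-1}}{128}\le\frac{R_i\beta_{j-1}}{64}.$$
Since $\beta_{j-1}\le\min(B_{ij},\omega)$, (6.13) holds.

*Flip.* Let $\Delta=\tau_j-\tau_{j-1}\le1$ and $\tau=|\tau_i-\tau_l|$. By (6.11),
$$\frac{\langle Y_i,D_j\rangle}{\rho_i\rho_{j-1}}=\begin{cases}\kappa(\tau)\kappa(\Delta)(e^{-\tau\Delta}-1)&\text{if }i>j,\\ \kappa(\tau)(1-e^{-\Delta(\tau+\Delta)})&\text{if }i<j-1.\end{cases}$$
Moreover, $\Delta/C_j\le1/F_{j-1}\le2/F_l\le2e^\tau R_i/\eta$. The left side of (6.13) is thus at most
$$\frac{2\rho_0^2}{\eta}R_i(\tau+\Delta)e^{\tau-\tau^2/2}\le\frac{A\rho_0^2}{\eta}R_i\min(\tau+\Delta,1).$$
Since $\zeta_p\le1$, we have $\beta_p\ge\eta/(2F_p)$. Since $C_p\le1/2$,
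$$\tau_p-\tau_{p-1}\le1/F_p\le(2/\eta)\min(\beta_{p-1},\beta_p).$$
Hence $\tau+\Delta\le4B_{ij}/\eta$, and the left side of (6.13) is at most $A(\rho_0/\eta)^2R_i\min(B_{ij},1)$. This proves (6.13) when $\rho_0/\eta$ is small. ∎

**Step 5: the expansion.** Let $n_1$ be the time of the first turn, and take $f=P_0+S_{n_1-1}\hat g_1$. We select:

- $\hat g_1$ at all times before $n_1$;
- $\hat g_j$ at turn $j$;
- $\gamma_j$ at the descents, and $-\gamma_j$ at the pushes, between turns $j$ and $j+1$.

Before time $n_1$, the residual is $P_0+s\hat g_1$ with $s\ge0$. These steps are exact by Lemma 5 and the triangle inequality. By (6.12), the residual between turns $j$ and $j+1$ is
$$r=P_j+(z-\zeta_j)\gamma_j,$$
where $z$ is the current value of the scalar path. It equals $P_j$ just before turn $j+1$, so every turn is exact. Also,
$$\langle r,\gamma_j\rangle=z,\qquad\sup_{g\in\mathcal D}\langle r,g\rangle\le\zeta_j+|z-\zeta_j|.$$
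Thus a descent that starts from $z\ge\zeta_j$ is exact. If there is no push between the two turns, all descents are of this kind. By Lemma 2, the whole expansion is therefore exact when $\inf c_nS_n>0$ and $\eta$ is small.

Suppose now that a push occurs between turns $j$ and $j+1$. Then $\zeta_j\le(2K+1)h$, since only descents follow the last push. An inexact step is a push or a descent starting below $\zeta_j$, so its error is at most $AR_j$.

The quantity $(\zeta_j-z)_+$ increases by $c_n$ at each such descent. It decreases only at pushes, by at most $c_n$, and it ends at zero. The total length of these descents is therefore at most that of the pushes. By (6.4),
$$\sum c_ne_n\le A\sum_{\text{pushes}}c_nR<\infty,$$
and the expansion is accurate.

Finally, $\sum(\tau_j-\tau_{j-1})^2\le\sum(1/F_{j-1}-1/F_j)\le1$, so $\inf\rho_j>0$. Since $\tau_j\to\infty$, the sequence $\rho_jU(\tau_j)$ is not Cauchy, and neither is $(r_n)$.

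Let $\mathcal H$ be the closed span of $\mathcal D$, and replace $f$ by its projection on $\mathcal H$. This changes neither the correlations with $\mathcal D$ nor the differences $r_n-r_k$. We obtain the required expansion. ∎

### 6.4 Proofs of the results of Section 4

**Proof of Corollary 1.** The second statement follows from $u_n\le\varepsilon/S_n$.

For the first, suppose that $\Lambda(\varepsilon)<\infty$. From $x_{n+1}\le\max(x_n-c_n,c_n,\varepsilon/S_n)$ and $(\mathbf H_0)$, we get $x_n\to0$. The numbers $L_n=x_{n+1}^2-(x_n-c_n)^2\le2\varepsilon u_n/S_n$ are summable, and
$$c_n^2=2c_nx_n-L_n+x_{n+1}^2-x_n^2 .$$
On the block $y<S_n\le2y$, we have $x_n\ge\varepsilon/(2y)$ and $\sum c_n=y+o(1)$. The sum of the $c_n^2$ over this block is thus at least $\varepsilon-o(1)$, contrary to the hypothesis. ∎

**Proof of Corollary 2.** Suppose that $S_n\to\infty$ and $\liminf c_nS_n=0$. Then $(\mathbf H_0)$ holds, and for $y=S_n$ the sum in Corollary 1 is at most $c_nS_n$. Theorem 1 applies.

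For the converse, we may assume $(\mathbf H_0)$ and $\inf c_nS_n>0$. Let $z_1=c_1/2$ and $z_{n+1}=\max(|z_n-c_n|,c_n/2)$. Since $z_n\ge c_n/2$, this path is non-increasing. If its excess $v_n$ is positive, then
$$v_n\le c_n/2-(c_n-z_n)=z_n-z_{n+1}.$$
So $\sum v_n<\infty$ and the path is safe. Lemma 1 and Theorem 2 give an exact expansion that does not converge. ∎

**Proof of Theorem 3.** If $c_n\asymp q_n$, then $(\mathbf H_0)$ holds, $S_n\asymp nq_n$ and $c_nS_n\asymp(\log(n+1))^{2\alpha}$. For $\alpha<0$, the schedule is universal by Corollary 1 and Theorem 1. The first statement follows from Corollary 2. From now on $\alpha\ge0$, so universality is equivalent to $(\mathbf H_\Lambda)$.

*Second statement.* For a rational $\varepsilon\in(0,0.1)$, let $h_n=\varepsilon/(nq_n)$, $x_1=0$ and $x_{n+1}=\max(|x_n-c_n|,h_n)$. The excess is $u_n=(h_n-|x_n-c_n|)_+$. By Lemma 1, $(\mathbf H_\Lambda)$ holds if and only if $\sum u_n/(nq_n)=\infty$ for each such $\varepsilon$.

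Let $\mathcal F_n=\sigma(X_1,\dots,X_n)$. Since $x_n$ is $\mathcal F_{n-1}$-measurable,
$$\mathbb E\Big[\frac{u_n}{nq_n}\,\Big|\,\mathcal F_{n-1}\Big]\le\frac{h_n^2}{nq_n^2}=\frac{\varepsilon^2}{n(\log(n+1))^{4\alpha}}. \tag{6.14}$$
For $\alpha>1/4$, the series is therefore almost surely finite.

Let $\alpha\le1/4$, and put $y_n=x_n/q_n$. For $n\ge2$ we have $h_n\le0.1\,q_n$, so equality holds in (6.14) whenever $y_n\in[1.1,1.9]$. Since $x_{n+1}\le\max(x_n-q_n,2q_n)$, $\sum q_n=\infty$ and $q_{n+1}/q_n\to1$, we have $y_n\le2.1$ after a deterministic time. For large $n$, conditionally on $\mathcal F_{n-1}$:

- if $y_n\le0.6$, then $X_n-y_n\in[1.15,1.85]$ with probability at least $1/4$, in which case $y_{n+1}\in[1.1,1.9]$;
- if $0.6\le y_n\le2.1$, then $|X_n-y_n|\le0.55$ with probability at least $0.15$, in which case $y_{n+1}\le0.6$.

So one of $y_{n+1},y_{n+2}$ lies in $[1.1,1.9]$ with conditional probability at least $1/30$. The variables $T_k=\sum_{n=3k}^{3k+2}u_n/(nq_n)$ are uniformly bounded, and $\mathbb E[T_k\mid\mathcal F_{3k-1}]$ is eventually at least a constant times $1/(k(\log k)^{4\alpha})$.

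By Lévy's extension of the Borel–Cantelli lemma, a series of uniformly bounded non-negative adapted variables diverges almost surely if the series of their conditional expectations does (Hall and Heyde (1980), Chapter 2). Hence $\sum T_k=\infty$ almost surely, simultaneously for all rational $\varepsilon$.

*Third statement.* If $\alpha>1/2$, then $\sum S_n^{-2}<\infty$, and $(\mathbf H_\Lambda)$ fails by Corollary 1. If $\alpha\le1/2$, take
$$c_{2k-1}=q_{2k},\qquad c_{2k}=q_{2k}-d_k,\qquad d_k=\frac1{k\,q_{2k}\log\log k}$$
for large $k$, with $d_k=0$ otherwise. Then $c_n/q_n\to1$.

Suppose that $(z_n)$ is a safe path, with excesses $v_n$. Since $d_kS_{2k}\to0$, we have $z_{2k-1}\ge d_k$ for large $k$. For $0\le d\le\min(z,q)$, one has $\big||z-q|-(q-d)\big|\le z-d$, as is seen by treating $z\le q$ and $z>q$ separately. Therefore
$$z_{2k+1}\le z_{2k-1}-d_k+v_{2k-1}+v_{2k},$$
and (6.1) gives $\sum d_k/S_{2k}<\infty$. But $d_k/S_{2k}\asymp1/(k(\log k)^{2\alpha}\log\log k)$ is not summable. So no safe path exists, and $(\mathbf H_\Lambda)$ holds. ∎
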